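\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}

\title{Wandering bumps for Hawkes processes on the circle:\\ a short proof in polar coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ Hawkes processes on the circle, with a cosine interaction and a sigmoid firing rate. Agathe-Nerine showed that their voltage stays near a circle of stationary bumps for polynomial times in $N$, and that the position of the bump is asymptotically Brownian on the time scale $N$. We give a short, self-contained proof of both results. The voltage is encoded by one complex number. Its modulus is controlled by a scalar differential inequality, and its argument is a pure jump process whose drift is a Riemann sum of an odd function. The proof covers the whole basin of attraction of the bumps and gives a distance of order $\sqrt{\log N/N}$. It also corrects the diffusion coefficient, from which a factor was missing.
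\end{abstract}

\section{Introduction}

\subsection{Hawkes processes and the Neural Field Equation}

This paper is about the long time behavior of $N$ spiking neurons placed on the circle $S=(-\pi,\pi]$. Set $h=2\pi/N$. Neuron $j\in\{1,\dots,N\}$ sits at $x_j=-\pi+jh$, and $Z_j(t)$ is the number of its spikes up to time $t$. It fires with intensity $\lambda_j(t)=f(U_{N,j}(t-))$, where the voltages are
\begin{equation}\label{eq:U}
U_{N,k}(t)=e^{-t}\rho(x_k)+h\sum_{j=1}^N\cos(x_k-x_j)\int_0^te^{-(t-s)}\,dZ_j(s).
\end{equation}
Here $\rho:S\to\mathbb R$ is a square-integrable initial profile, and
\[
f(u)=\big(1+e^{-(u-\varrho)/\kappa}\big)^{-1},\qquad \kappa>0,\quad \varrho\in(-1,1).
\]
The voltage profile $U_N(t)\in L^2(S)$ is the step function equal to $U_{N,j}(t)$ on $B_{N,j}=(x_j-h,x_j]$.

On bounded time intervals, such profiles are approximated for large $N$ by the Neural Field Equation \cite{CDLO}, which here reads
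\begin{equation}\label{eq:NFE}
\partial_tu_t(x)=-u_t(x)+\int_S\cos(x-x')f(u_t(x'))\,dx',\qquad u_0=\rho.
\end{equation}
For small $\kappa$, this equation has a stable circle $\cU$ of stationary bumps $A\cos(\cdot+\phi)$. The main results of Agathe-Nerine \cite[Theorems 2.9 and 2.11]{AN} describe $U_N$ far beyond bounded times: it remains close to $\cU$ up to time $N^\alpha$ for every $\alpha$, and it diffuses along $\cU$ on the time scale $N$.

The proof in \cite{AN} takes place in $L^2(S)$. Our aim is to obtain both theorems from an elementary argument in the plane. No result of \cite{AN} is used. Apart from basic calculus for counting processes, the only probabilistic input is the martingale central limit theorem.

\paragraph{Organization of the paper}
Section \ref{S:results} contains the statements, a comparison with earlier work and the strategy of proof. Section \ref{S:stat} deals with the deterministic dynamics, Section \ref{S:long} with the distance to $\cU$, and Section \ref{S:fluct} with the motion along $\cU$. The existence of the bumps and a bound on the noise are proved in the appendices.

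\subsection{Notations and definition}

\subsubsection{Notations}

We write $\|\cdot\|_p$ for the norm of $L^p(S,dx)$ and $\dist$ for the distance in $L^2(S)$. For a complex number $y\ne0$ we put $\hat y=y/|y|$. We abbreviate $\rho_N=U_N(0)$. Constants $C$ and the bounds implicit in $O(\cdot)$ and $o(\cdot)$ are deterministic and uniform in time. They may depend on the fixed parameters and on $\rho$. In statements about the particle system, $N$ is assumed large enough.

The right-hand side of \eqref{eq:NFE} is globally Lipschitz on $L^2(S)$. We denote the solution by $\psi_t(\rho)$.

\subsubsection{Definition of the model}

\begin{deff}
Let $\Pi_1,\dots,\Pi_N$ be independent Poisson measures on $\mathbb R_+^2$ with Lebesgue intensity. The Hawkes process is the solution of \eqref{eq:U} together with
\[
Z_j(t)=\int_0^t\int_0^\infty\mathbf 1_{\{z\le\lambda_j(s)\}}\,\Pi_j(ds,dz),\qquad 1\le j\le N.
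\]
\end{deff}

Since $f\le1$, only the atoms with $z\le1$ matter. Their times are almost surely distinct and locally finite, so the solution is constructed uniquely, one atom after the other.

Put $\widetilde Z_j(t)=Z_j(t)-\int_0^t\lambda_j(s)ds$. We recall that for bounded predictable $H_1,\dots,H_N$, the process $m=\sum_j\int_0^\cdot H_j\,d\widetilde Z_j$ is a square-integrable martingale with predictable bracket $\langle m\rangle=\sum_j\int_0^\cdot H_j^2\lambda_j\,ds$. Moreover,
\begin{equation}\label{eq:expmart}
\exp\Big(m(t)-\sum_j\int_0^t\big(e^{H_j}-1-H_j\big)\lambda_j\,ds\Big)
\end{equation}
is a positive supermartingale, being the stochastic exponential of $\sum_j\int_0^\cdot(e^{H_j}-1)\,d\widetilde Z_j$.

\section{Stability and diffusion of the bumps}\label{S:results}

\subsection{Main results}

\subsubsection{Stationary solutions}

The function $A\cos$ is stationary for \eqref{eq:NFE} exactly when $A$ is a fixed point of
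\[
G(r)=\int_S\cos x\,f(r\cos x)\,dx.
\]
Throughout the paper we fix $A$ such that
\begin{equation}\label{eq:H}\tag{H}
A>0,\qquad G(A)=A,\qquad G'(A)<1,
\end{equation}
and we set $u_\phi=A\cos(\cdot+\phi)$ and $\cU=\{u_\phi:\phi\in\mathbb R\}$.

This includes the setting of \cite{AN}, where $A$ is a positive fixed point with $\int_Sf'(A\cos x)dx<2$. Indeed, an integration by parts in $G(A)=A$ gives $\int_S\sin^2x\,f'(A\cos x)dx=1$, so that $G'(A)=\int_Sf'(A\cos x)dx-1$. The next statement, proved in Appendix \ref{S:exist}, recovers the bumps considered there.

\begin{prop}\label{prop:A}
Let $\varrho\in(-1,1)$. For all small enough $\kappa$, the function $G$ has exactly one fixed point $A(\kappa)$ in $[\sqrt2,\infty)$. It satisfies \eqref{eq:H}, and $A(\kappa)\to\sqrt{1+\varrho}+\sqrt{1-\varrho}$ as $\kappa\to0$.
\end{prop}

Our initial conditions are taken in the basin of attraction
\[
\cB=\big\{\rho\in L^2(S):\ \dist(\psi_t(\rho),\cU)\to0\text{ as }t\to\infty\big\}.
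\]

\begin{prop}\label{prop:basin}
There is $\varepsilon_0>0$ such that $\cB$ contains every $\rho$ with $\dist(\rho,\cU)\le\varepsilon_0$. For each $\rho\in\cB$ there is $\theta_0\in S$ such that $\psi_t(\rho)\to u_{\theta_0}$ in $L^2(S)$.
\end{prop}

\subsubsection{Representation in the plane}

To $y\in\mathbb C$ we associate the profile $p_y(x)=\operatorname{Re}(ye^{\ii x})$. Then
\[
u_\phi=p_{Ae^{\ii\phi}},\qquad \|p_y\|_2=\sqrt\pi\,|y|,\qquad \dist(p_y,\cU)=\sqrt\pi\,\big||y|-A\big|.
\]
Since $\cos(x_k-x_j)=\operatorname{Re}(e^{-\ii x_j}e^{\ii x_k})$, equation \eqref{eq:U} is the same as
\begin{equation}\label{eq:Y}
U_{N,k}(t)=e^{-t}\rho(x_k)+p_{Y(t)}(x_k),\qquad
Y(t)=h\sum_{j=1}^Ne^{-\ii x_j}\int_0^te^{-(t-s)}\,dZ_j(s).
\end{equation}
The process $Y=Y_N$ is simple to describe. It moves straight towards the origin between spikes, and it jumps by $he^{-\ii x_j}$ when neuron $j$ fires.

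\subsubsection{Long time behavior}

In both theorems we assume \eqref{eq:H} and
\begin{equation}\label{eq:init}
\rho\in\cB,\qquad \|\rho_N-\rho\|_2\xrightarrow[N\to\infty]{}0.
\end{equation}
We put $T_0(N)=c^{-1}\log N$ and $\tau_0(N)=T_0(N)/N$. The constant $c>0$ depends only on $f$ and $A$, and is chosen in \eqref{eq:ac}.

\begin{thm}\label{thm:close}
For all $\alpha,\tau_f>0$ there is $C>0$ such that
\[
\mathbf P\Big(\sup_{t\in[T_0(N),N^\alpha\tau_f]}\dist(U_N(t),\cU)\le C\sqrt{\tfrac{\log N}{N}}\Big)\xrightarrow[N\to\infty]{}1.
\]
\end{thm}

This contains \cite[Theorem 2.9]{AN}, together with the rate $N^{\eta-1/2}$ of \cite[Remark 2.10]{AN}.

\begin{thm}\label{thm:fluct}
Let $\tau_f>0$, let $\theta_0$ be given by Proposition \ref{prop:basin}, and let
\begin{equation}\label{eq:sigma}
\sigma=\frac1A\Big(2\pi\int_S\sin^2x\,f(A\cos x)\,dx\Big)^{1/2}.
\end{equation}
There are c\`adl\`ag processes $W_N$, converging in law in $\mathbb D([0,\tau_f],\mathbb R)$ to a standard Brownian motion, such that for every $\varepsilon>0$
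\begin{equation}\label{eq:fluct}
\mathbf P\Big(\sup_{\tau\in[\tau_0(N),\tau_f]}\big\|U_N(N\tau)-u_{\theta_0+\sigma W_N(\tau)}\big\|_2\le\varepsilon\Big)\xrightarrow[N\to\infty]{}1.
\end{equation}
No other value of $\sigma\ge0$ has this property, whatever the choice of $\theta_0$ and $W_N$.
\end{thm}

\begin{remark}[On the value of $\sigma$]
Theorem \ref{thm:fluct} is \cite[Theorem 2.11]{AN} with one correction. In the July 2023 arXiv version, to which all our references point, $\sigma$ is printed without the factor $1/A$. As $A(\kappa)\ge\sqrt2$, the last assertion of Theorem \ref{thm:fluct} shows that the printed value cannot hold.

The discrepancy can be traced to the formula $D\theta(u_\phi)[g]=\langle v_\phi,g\rangle_\phi/\|v_\phi\|_\phi$ for the isochron map $\theta$ in \cite[Proposition 2.8]{AN}, where $v_\phi=\partial_\phi u_\phi$. Since $\theta(u_\phi)=\phi$, this derivative must equal $1$ at $g=v_\phi$, whereas the formula gives $\|v_\phi\|_\phi=A$. The norm in the denominator should be squared.
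\end{remark}

\subsection{Link with the literature}

Large systems of interacting Hawkes processes were studied in \cite{DFH}, and the Neural Field Equation was derived from them in \cite{CDLO}. The diffusion of a bump under noise was computed by formal expansions by Kilpatrick and Ermentrout \cite{KE} for stochastic neural fields, and by Burak and Fiete \cite{BF} for networks of Poisson neurons. The factor $A^{-2}$ in the variance already appears in \cite{KE}.

The closest work is \cite{AN}, to which the model and both theorems are due. To our knowledge it contains the only earlier proof. That proof belongs to a line of work on plane rotators and noisy oscillators \cite{BGP,GPS}. It analyzes the linearized operator, builds a variational phase, and restarts a mild formulation on polynomially many time intervals. It then constructs the isochron map, computes its first two derivatives, applies It\^o's formula, and checks that the drift terms of order $1/N$ cancel. None of these steps is needed below.

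Lu\c con and Poquet \cite{LP} have since used the isochron method for Hawkes processes near a standing front on the real line. Formally inserting the cosine kernel and the mesh $2\pi/N$ in their diffusion coefficient gives \eqref{eq:sigma}. The isochron method has the advantage of not requiring a kernel of finite rank, and our argument does not apply to their model. A general theory of processes forced onto a manifold by a strong drift is due to Katzenberger \cite{Kat}; we do not use it.

Our ingredients are classical. The reduction of the ring model to its first Fourier mode goes back at least to \cite{BBS}; see also \cite{VF,KE}, and \cite{MO} for low-rank networks in general. In \cite{AN} it serves to find the bumps and their spectrum, and to evaluate explicit terms. Finite-dimensional descriptions of Hawkes processes with exponential or Erlang memory are used for instance in \cite{DL}. Subtracting the stochastic convolution to obtain a pathwise equation is a standard device for stochastic evolution equations \cite{DPZ}. The contribution here is to apply the planar reduction to the particle system itself, and to read the phase directly from its jumps.

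\subsection{Strategy of proof}

\subsubsection{About Theorem \ref{thm:close}}

We write $Y=X+\xi$, where $\xi$ is the discounted noise. One exponential inequality shows that $\xi$ is small on the whole time interval. On that event, $X$ solves a small perturbation of a planar differential equation whose vector field is \emph{radial}. The rest of the proof is deterministic.

\subsubsection{About Theorem \ref{thm:fluct}}

The argument of $Y$ is constant between spikes, so it is the sum of its jumps. The jump caused by a neuron is an odd function of its position relative to the bump, while its firing rate is an even function of that position, up to a term of order $e^{-t}$. The drift of the argument is therefore a Riemann sum of a smooth odd periodic function, and is $O(N^{-2})$. This is negligible over a time of order $N$. What remains is a martingale with small jumps and an explicit bracket.

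\section{Stationary solutions (proofs)}\label{S:stat}

For $g\in L^2(S)$ and $y\in\mathbb C$, define
\[
\Phi(g)=\int_Se^{-\ii x}f(g(x))\,dx,\qquad b(y)=-y+\Phi(p_y).
\]
The map $\Phi:L^2(S)\to\mathbb C$ is Lipschitz with constant $L=\sqrt{2\pi}\|f'\|_\infty$. If $y=re^{\ii\phi}$ with $r>0$, then $p_y=r\cos(\cdot+\phi)$. Shifting $x$ by $\phi$ and using that $\sin x\,f(r\cos x)$ is odd, we find
\begin{equation}\label{eq:radial}
b(y)=\big(G(|y|)-|y|\big)\,\hat y .
\end{equation}
The integral term in \eqref{eq:NFE} is $p_{\Phi(u_t)}$. Hence, for any decomposition $\rho=g+p_{z_0}$,
\begin{equation}\label{eq:planar}
\psi_t(\rho)=e^{-t}g+p_{z(t)},\qquad\text{where}\quad \dot z=-z+\Phi(e^{-t}g+p_z),\quad z(0)=z_0.
\end{equation}
In particular $|\dot z-b(z)|\le L\|g\|_2\,e^{-t}$.

By \eqref{eq:H}, we can fix $a\in(0,A/4]$ and $c\in(0,1/2]$ such that
\begin{equation}\label{eq:ac}
G'\le1-c\quad\text{on }[A-2a,A+2a].
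\end{equation}
The following lemma is the only stability estimate of the paper.

\begin{lem}\label{lem:ode}
Let $K,\nu\ge0$ satisfy $Ke^{-s}+\nu\le ca$. Let $z:[s,T]\to\mathbb C$ be absolutely continuous, with
\[
\big||z(s)|-A\big|\le a\qquad\text{and}\qquad|\dot z(t)-b(z(t))|\le Ke^{-t}+\nu\quad\text{for a.e. }t.
\]
Then $z$ does not vanish, and for all $t\in[s,T]$,
\begin{align}
\big||z(t)|-A\big|&\le2ae^{-c(t-s)}+\nu/c,\label{eq:modulus}\\
|\hat z(t)-\hat z(s)|&\le\tfrac2A\big(Ke^{-s}+\nu(t-s)\big).\label{eq:angle}
\end{align}
\end{lem}

\begin{proof}
Put $d=||z|-A|$, $w=\dot z-b(z)$ and $q(t)=Ke^{-t}+\nu$. Until $d$ reaches $2a$ we have $|z|\ge A/2$, and \eqref{eq:radial} gives, almost everywhere,
\[
\tfrac{d}{dt}|z|=G(|z|)-|z|+\operatorname{Re}(w/\hat z),\qquad
\big|\tfrac{d}{dt}\hat z\big|=|\operatorname{Im}(w/z)|\le2q/A.
\]
By \eqref{eq:ac} and $G(A)=A$, the first identity implies $\dot d\le-cd+q$ almost everywhere. Thus
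\[
d(t)\le ae^{-c(t-s)}+\int_s^te^{-c(t-v)}q(v)\,dv.
\]
As $q\le ca$, the right-hand side is at most $a$. So $d$ never reaches $2a$, and these estimates hold on all of $[s,T]$. The last integral is at most $(1-c)^{-1}Ke^{-s}e^{-c(t-s)}+\nu/c$, and $(1-c)^{-1}Ke^{-s}\le a$. This proves \eqref{eq:modulus}. Integrating the bound on $\frac d{dt}\hat z$ proves \eqref{eq:angle}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basin}]
Let $\varepsilon_0=ca/L$ and $\rho=g+u_\phi$ with $\|g\|_2\le\varepsilon_0$. Use \eqref{eq:planar} with $z_0=Ae^{\ii\phi}$. Lemma \ref{lem:ode} with $s=0$, $K=ca$ and $\nu=0$ gives $|z(t)|\to A$, so $\rho\in\cB$.

Now let $\rho\in\cB$, and use \eqref{eq:planar} with $g=\rho$ and $z_0=0$. Call the solution $y$:
\begin{equation}\label{eq:y}
\dot y=-y+\Phi(e^{-t}\rho+p_y),\qquad y(0)=0.
\end{equation}
By the definition of $\cB$, $|y(t)|\to A$. So Lemma \ref{lem:ode} applies for every large $s$, with $K=L\|\rho\|_2$ and $\nu=0$. By \eqref{eq:angle}, $\hat y(t)$ is Cauchy as $t\to\infty$. Hence, for some $\theta_0\in S$,
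\begin{equation}\label{eq:ylim}
y(t)\xrightarrow[t\to\infty]{}Ae^{\ii\theta_0},
\end{equation}
which means that $\psi_t(\rho)\to u_{\theta_0}$.
\end{proof}

\section{Long time behavior (proofs)}\label{S:long}

Split $Y=X+\xi$, with
\[
X(t)=h\sum_je^{-\ii x_j}\int_0^te^{-(t-s)}\lambda_j(s)\,ds,\qquad
\xi(t)=h\sum_je^{-\ii x_j}\int_0^te^{-(t-s)}\,d\widetilde Z_j(s).
\]
The path $X$ is Lipschitz, and $|X|\le2\pi$. The noise $\xi$ is controlled by the next lemma, proved in Appendix \ref{S:noise}.

\begin{lem}[Noise]\label{lem:noise}
For all $T>0$ and $\beta\in(0,1]$,
\[
\mathbf P\Big(\sup_{t\le T}|\xi(t)|>50\beta\Big)\le4(T+1)e^{-N\beta^2}.
\]
\end{lem}

\begin{prop}[Pathwise estimate]\label{prop:path}
Let $\delta_N$ and $T_N$ be deterministic, with $N^{-1/2}\le\delta_N=o(1/\log N)$ and $T_N\ge T_0=T_0(N)$. On the event $\Omega_N=\{\sup_{t\le T_N}|\xi(t)|\le\delta_N\}$,
\begin{gather}
\sup_{t\in[T_0,T_N]}\Big(\big||Y(t)|-A\big|+\|U_N(t)-p_{Y(t)}\|_2\Big)\le C\delta_N,\label{eq:close}\\
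\hat Y(T_0)=e^{\ii\theta_0}+o(1).\label{eq:start}
\end{gather}
\end{prop}

\begin{proof}
We work on $\Omega_N$, with $t\le T_N$. Note that $\sup_N\|\rho_N\|_2<\infty$ by \eqref{eq:init}.

\emph{Step 1: the equation for $X$.} For $x\in B_{N,k}$, \eqref{eq:Y} gives
\begin{equation}\label{eq:UX}
\big|U_N(t)(x)-e^{-t}\rho_N(x)-p_{X(t)}(x)\big|=\big|p_{Y(t)}(x_k)-p_{X(t)}(x)\big|\le\delta_N+2\pi h.
\end{equation}
Since $U_N(t)$ is constant on each $B_{N,j}$ and $0\le f\le1$, we also have
\[
\Big|h\sum_je^{-\ii x_j}f(U_{N,j}(t))-\Phi(U_N(t))\Big|\le2\pi h.
\]
As $\Phi$ is Lipschitz, it follows that for almost every $t$,
\begin{equation}\label{eq:X}
\dot X=-X+\Phi(e^{-t}\rho_N+p_X)+O(\delta_N),\qquad X(0)=0.
\end{equation}

\emph{Step 2: reaching the circle.} Put $\epsilon_N=\|\rho_N-\rho\|_2+\delta_N$ and $\Lambda=1+\sqrt\pi L$. Comparing \eqref{eq:X} with \eqref{eq:y} gives $|\dot X-\dot y|\le\Lambda|X-y|+C\epsilon_N$. By Gr\"onwall's lemma, $|X(t)-y(t)|\le C\epsilon_Ne^{\Lambda t}$. Choose $s_N=(2\Lambda)^{-1}\log(1/\epsilon_N)$. Then $s_N\to\infty$, and $s_N\le\frac14\log N\le T_0/2$. By \eqref{eq:ylim},
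\begin{equation}\label{eq:sN}
X(s_N)=y(s_N)+O(\epsilon_N^{1/2})=Ae^{\ii\theta_0}+o(1).
\end{equation}

\emph{Step 3: staying near the circle.} By \eqref{eq:X}, $|\dot X-b(X)|\le Ce^{-t}+C\delta_N$. Together with \eqref{eq:sN}, this shows that Lemma \ref{lem:ode} applies to $X$ on $[s_N,T_N]$, with $K=C$ and $\nu=C\delta_N$. For $t\ge T_0$ we have $e^{-c(t-s_N)}\le e^{-cT_0/2}=N^{-1/2}\le\delta_N$. Therefore
\[
\sup_{t\in[T_0,T_N]}\big||X(t)|-A\big|\le C\delta_N,\qquad
|\hat X(T_0)-\hat X(s_N)|\le C\big(e^{-s_N}+\delta_N\log N\big)=o(1).
\]
Finally $|Y-X|\le\delta_N$ and $e^{-T_0}\le N^{-2}$. So \eqref{eq:close} follows from the first bound and \eqref{eq:UX}, and \eqref{eq:start} follows from the second bound and \eqref{eq:sN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:close}]
Take
\begin{equation}\label{eq:choice}
T_N=N^\alpha\tau_f,\qquad\delta_N=50\sqrt{(\alpha+1)\log N/N}.
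\end{equation}
Lemma \ref{lem:noise} gives $\mathbf P(\Omega_N^c)\le4(T_N+1)N^{-\alpha-1}\to0$. On $\Omega_N$, \eqref{eq:close} gives $\dist(U_N(t),\cU)\le C\delta_N$ for all $t\in[T_0,T_N]$.
\end{proof}

\begin{remark}
For $\eta\in(0,\frac12)$ one may instead take $\delta_N=50N^{\eta-1/2}$ and $T_N=\exp(N^{2\eta}/2)$. With probability tending to one, the distance to $\cU$ thus stays $O(N^{\eta-1/2})$ from time $T_0(N)$ up to this stretched exponential time.
\end{remark}

\section{Fluctuations on the manifold (proofs)}\label{S:fluct}

\subsection{The effect of one spike}

Let $J=[A/2,2A]$, and assume $h\le A/4$. Suppose that $Y(t-)=re^{\ii\phi}$ with $r\in J$. A spike of neuron $j$ at time $t$ multiplies $Y$ by $1+\frac hre^{-\ii(x_j+\phi)}$. It therefore rotates $\hat Y$ by the angle $\gamma_r(x_j+\phi)$, where
\[
\gamma_r(x)=\operatorname{Im}\log\Big(1+\frac hre^{-\ii x}\Big)=\sum_{k\ge1}\frac{(-h/r)^k}{k}\sin(kx).
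\]
The function $\gamma_r$ is odd and $2\pi$-periodic. Since $h/r\le1/2$, the series shows that, uniformly in $r\in J$ and $x\in\mathbb R$,
\begin{equation}\label{eq:gamma}
\gamma_r(x)=-\frac hr\sin x+O(h^2),\qquad|\gamma_r(x)|+|\gamma_r'(x)|+|\gamma_r''(x)|\le Ch.
\end{equation}
By \eqref{eq:Y}, this spike occurs at rate
\[
\ell_j(t,r,\phi)=f\big(e^{-t}\rho(x_j)+r\cos(x_j+\phi)\big).
\]

\begin{lem}\label{lem:sums}
Let $\Sigma(r)=2\pi r^{-2}\int_S\sin^2x\,f(r\cos x)\,dx$, so that $\Sigma(A)=\sigma^2$. Uniformly in $r\in J$, $\phi\in\mathbb R$ and $t\ge0$,
\begin{align}
\sum_j\gamma_r(x_j+\phi)\,\ell_j(t,r,\phi)&=O(N^{-2}+e^{-t}),\label{eq:drift}\\
N\sum_j\gamma_r(x_j+\phi)^2\,\ell_j(t,r,\phi)&=\Sigma(r)+O(N^{-1}+e^{-t}).\label{eq:var}
\end{align}
\end{lem}

\begin{proof}
Replacing $\ell_j$ by $f(r\cos(x_j+\phi))$ changes each left-hand side by at most $Ce^{-t}h\sum_j|\rho(x_j)|=Ce^{-t}\|\rho_N\|_1=O(e^{-t})$. We make this replacement.

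The intervals of length $h$ centered at the points $x_j+\phi$ tile one period. So for every $2\pi$-periodic $g$ of class $C^2$, the midpoint rule gives
\[
\Big|h\sum_jg(x_j+\phi)-\int_Sg\Big|\le\frac{\pi}{12}h^2\|g''\|_\infty.
\]
Apply it to $g(x)=h^{-1}\gamma_r(x)f(r\cos x)$. This function is odd, so its integral vanishes, and $\|g''\|_\infty\le C$ by \eqref{eq:gamma}. This proves \eqref{eq:drift}.

For \eqref{eq:var}, note that $N\gamma_r(x)^2=2\pi hr^{-2}\sin^2x+O(h^2)$ by \eqref{eq:gamma}. Then apply the midpoint rule to $g(x)=\sin^2x\,f(r\cos x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fluct}}

We use the following case of the martingale central limit theorem; see \cite[Chapter 7, Theorem 1.4]{EK} or \cite{Whitt}.

\begin{quote}\itshape
Let $M_N$ be real c\`adl\`ag square-integrable martingales started at $0$, whose jumps are bounded by deterministic constants tending to $0$. Suppose that their predictable brackets are continuous, and that $\langle M_N\rangle(\tau)\to\tau$ in probability for each $\tau\ge0$. Then $M_N$ converges in law in $\mathbb D([0,\infty),\mathbb R)$ to a standard Brownian motion.
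\end{quote}

Write $Y(t-)=r_te^{\ii\phi_t}$. Set $\Gamma_j(t)=\gamma_{r_t}(x_j+\phi_t)$ if $t>T_0$ and $r_t\in J$, and $\Gamma_j(t)=0$ otherwise. These processes are predictable and bounded by $Ch$. For $\tau\ge0$, define
\[
W_N(\tau)=\frac1\sigma\sum_j\int_0^{N\tau}\Gamma_j\,d\widetilde Z_j,\qquad
D_N(\tau)=\sum_j\int_0^{N\tau}\Gamma_j\lambda_j\,dt.
\]
Let $\Omega_N$ be the event of Proposition \ref{prop:path} for the choice \eqref{eq:choice} with $\alpha=1$. Then $\mathbf P(\Omega_N)\to1$. On $\Omega_N$ we have $r_t=A+O(\delta_N)\in J$ for all $t\in(T_0,N\tau_f]$.

\paragraph{Step 1: the phase.}
Between spikes $\dot Y=-Y$, so $\hat Y$ is constant. On $\Omega_N$, a spike of neuron $j$ at a time $t\in(T_0,N\tau_f]$ multiplies $\hat Y$ by $e^{\ii\Gamma_j(t)}$. Hence, on $\Omega_N$ and for $\tau\in[\tau_0(N),\tau_f]$, we have the exact formula
\begin{equation}\label{eq:phase}
\hat Y(N\tau)=\hat Y(T_0)\exp\big(\ii\sigma W_N(\tau)+\ii D_N(\tau)\big).
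\end{equation}
Since $\lambda_j(t)=\ell_j(t,r_t,\phi_t)$, \eqref{eq:drift} gives
\[
\sup_{\tau\le\tau_f}|D_N(\tau)|\le C\big(N\tau_f\cdot N^{-2}+e^{-T_0}\big)=o(1).
\]
Combining this with \eqref{eq:phase}, \eqref{eq:start} and \eqref{eq:close}, we obtain
\[
Y(N\tau)=Ae^{\ii(\theta_0+\sigma W_N(\tau))}+o(1)
\]
on $\Omega_N$, uniformly in $\tau\in[\tau_0(N),\tau_f]$. As $\|U_N(N\tau)-p_{Y(N\tau)}\|_2\le C\delta_N$ by \eqref{eq:close}, this proves \eqref{eq:fluct}.

\paragraph{Step 2: the Brownian limit.}
The process $W_N$ is a square-integrable martingale with jumps $O(1/N)$ and a continuous bracket. Fix $\tau\in(0,\tau_f]$. The function $\Sigma$ is Lipschitz on $J$, so \eqref{eq:var} gives, on $\Omega_N$,
\[
\langle W_N\rangle(\tau)=\frac1{\sigma^2}\int_{T_0}^{N\tau}\sum_j\Gamma_j^2\lambda_j\,dt
=\frac1{\sigma^2N}\int_{T_0}^{N\tau}\big(\sigma^2+O(\delta_N)\big)\,dt=\tau+o(1).
\]
The definition of $W_N$ does not involve $\tau_f$. Hence $\langle W_N\rangle(\tau)\to\tau$ in probability for every $\tau\ge0$, and $W_N$ converges in law to a standard Brownian motion. The limit is continuous, so the convergence also holds in $\mathbb D([0,\tau_f],\mathbb R)$.

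\paragraph{Step 3: uniqueness of $\sigma$.}
Suppose that the conclusion also holds for $(\theta_0',\sigma',W_N')$ with $\sigma'\ge0$, and take $\tau=\tau_f/2$. By \eqref{eq:fluct},
\[
e^{\ii(\theta_0+\sigma W_N(\tau))}-e^{\ii(\theta_0'+\sigma'W_N'(\tau))}\longrightarrow0\quad\text{in probability}.
\]
Taking expectations and then moduli gives $e^{-\sigma^2\tau/2}=e^{-\sigma'^2\tau/2}$, so $\sigma'=\sigma$. \qed

\appendix

\section{Appendix: existence of the bumps}\label{S:exist}

\begin{proof}[Proof of Proposition \ref{prop:A}]
Let $r\ge\sqrt2$. In $G'(r)=\int_S\cos^2x\,f'(r\cos x)\,dx$, substitute $u=r\cos x$ on the set where $|r\cos x|\le1$. There $r^2\sqrt{r^2-u^2}\ge2$, so
\[
G'(r)\le\int_{-1}^1\frac{2u^2f'(u)}{r^2\sqrt{r^2-u^2}}\,du+2\pi\sup_{|u|\ge1}f'(u)
\le\int_{-1}^1u^2f'(u)\,du+2\pi\sup_{|u|\ge1}f'(u).
\]
The function $f'$ is a probability density with $f'(u)\le\kappa^{-1}e^{-|u-\varrho|/\kappa}$. Hence the right-hand side tends to $\varrho^2$ as $\kappa\to0$. For small $\kappa$, we conclude that $G(r)-r$ has slope at most $-(1-\varrho^2)/2$ on $[\sqrt2,\infty)$.

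By dominated convergence, for each $r\ge\sqrt2$,
\[
G(r)\xrightarrow[\kappa\to0]{}G_0(r)=\int_S\cos x\,\mathbf 1_{\{r\cos x>\varrho\}}\,dx=2\sqrt{1-\varrho^2/r^2}.
\]
Since $G_0(\sqrt2)>\sqrt2$, for small $\kappa$ the function $G(r)-r$ is positive at $\sqrt2$. It therefore has exactly one zero $A(\kappa)$ in $[\sqrt2,\infty)$, and \eqref{eq:H} holds there.

Finally, let $A_0=\sqrt{1+\varrho}+\sqrt{1-\varrho}$. Then $A_0^2=2+2\sqrt{1-\varrho^2}>2$ and $A_0^2-\varrho^2=(A_0^2/2)^2$, so $G_0(A_0)=A_0$. The bound on the slope gives $\frac{1-\varrho^2}{2}|A(\kappa)-A_0|\le|G(A_0)-A_0|\to0$.
\end{proof}

\section{Appendix: control of the noise}\label{S:noise}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
Fix an integer $n\ge1$ and $w\in\{\pm\cos,\pm\sin\}$. Use \eqref{eq:expmart} with
\[
H_j(s)=\beta\,w(x_j)\,e^{s-n}\,\mathbf 1_{\{s\le n\}}.
\]
We have $\lambda_j\le1$, and $e^u-1-u\le u^2$ for $|u|\le1$. So the sum subtracted in \eqref{eq:expmart} is at most $N\beta^2$. The maximal inequality for positive supermartingales gives
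\[
\mathbf P\Big(\sup_{t\le n}m(t)\ge2N\beta^2\Big)\le e^{-N\beta^2}.
\]
Outside this event, for all $t\in[n-1,n]$,
\[
h\sum_jw(x_j)\int_0^te^{-(t-s)}\,d\widetilde Z_j(s)=\frac h\beta\,e^{n-t}m(t)\le4\pi e\beta.
\]
For the four choices of $w$, the left-hand side runs through $\pm\operatorname{Re}\xi(t)$ and $\pm\operatorname{Im}\xi(t)$. Since $4\sqrt2\,\pi e<50$, a union bound over $w$ and $n\le\lceil T\rceil$ completes the proof.
\end{proof}

\end{document}
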